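\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\bfA}{{\mathbb{A}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\setmin}{{\smallsetminus}}

\begin{document}
\title{A connectedness theorem for minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

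\begin{abstract}
We prove a form of the Koll\'ar--Shokurov connectedness theorem for minimal log discrepancies. Let $(X,B)$ be a log canonical pair with $-(K_X+B)$ nef and big over a base. If a fibre meets the non-klt locus, then the minimal log discrepancy along the fibre is attained on that locus, on every log resolution. The same holds for every contact locus of the base. If $-(K_X+B)$ is only nef, exceptions can come only from Calabi--Yau Mori fibre spaces. We give applications to log jet schemes and to finite order automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

K.~Karu and A.~Staal \cite{KS} extended Musta{\c{t}}{\u{a}}'s jet criterion for canonical singularities \cite{Mustata} to local complete intersection log varieties. Their proof compares the log jets over the boundary with those over the interior, and it rests on inversion of adjunction. In its precise form, inversion of adjunction says that the minimal log discrepancy at a point of the boundary can be computed on the boundary itself. It says nothing about other points.

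In this article we prove a global statement. If the log canonical divisor is negative, then the boundary also bounds the log discrepancies at points far away from it. We need no complete intersection hypothesis, and the dimension is arbitrary.

Let $f:X\to Z$ be a contraction, that is, a projective morphism of normal quasi-projective varieties with $f_*\cO_X=\cO_Z$. We assume that $\dim Z>0$. A {\em contact condition} $\cC$ at a closed point $z\in Z$ is a finite list of non-zero ideals $\fa_j\subset\fm_z$ and integers $m_j\geq 1$, with $\fa_1=\fm_z$. For a log canonical pair $(X,B)$ with log discrepancy function $A$, put
\[ \mld_\cC(X,B)=\min\{A(v) \mid v(\fa_j)\geq m_j \text{ for all } j\}.\]
Here $v$ runs over the positive integer multiples of valuations $\ord_E$, for $E$ a prime divisor over $X$. When $X$ is non-singular and $B=0$, this is the codimension of the corresponding contact locus in the arc space of $X$ \cite{ELM}. The single condition $v(\fm_z)\geq1$ gives the minimal log discrepancy along the fibre, which we denote by $\mld_z(X,B)$.

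On a log resolution $Y$ of $(X,B)$, let $D_Y$ be the union of the divisors with log discrepancy zero. Its image in $X$ is the non-klt locus $\Nklt(X,B)$.

\begin{theorem}\label{thm-main}
Let $f:X\to Z$ be a contraction and $(X,B)$ a log canonical pair such that $-(K_X+B)$ is nef over $Z$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] For every closed point $z\in f(\Nklt(X,B))$, every contact condition $\cC$ at $z$ and every log resolution $Y$, the number $\mld_\cC(X,B)$ is computed by a valuation whose centre on $Y$ lies in $D_Y$.
\item[(b)] The pair $(X,B)$ is crepant birational over $Z$ to a pair $(X',B')$ with a Mori fibre space $X'\to V$ over $Z$, such that $K_{X'}+B'$ is numerically trivial over $V$ and $\lfloor B'\rfloor$ dominates $V$.
\end{enumerate}
In particular, {\rm (a)} holds if $-(K_X+B)$ is nef and big over $Z$.
\end{theorem}

Alternative (b) cannot be omitted (Example~\ref{ex-cy}). For dlt pairs the theorem becomes an adjunction formula. We call the log canonical centres $W$ of a dlt pair its {\em strata}, and we write $B_W$ for the different.

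\begin{corollary}\label{cor-dlt}
Let $f:X\to Z$ be a contraction and $(X,B)$ a dlt pair with $-(K_X+B)$ nef and big over $Z$. Assume that $f^{-1}(z)$ meets $\lfloor B\rfloor$ and contains no stratum. Then
\[ \mld_z(X,B)=\min_S\,\mld_z(S,B_S),\]
where $S$ runs over the components of $\lfloor B\rfloor$ that meet $f^{-1}(z)$. If $-(K_X+B)$ is ample over $Z$, then $\mld_z(X,B)=\mld_z(W,B_W)$ for every stratum $W$ that meets $f^{-1}(z)$.
\end{corollary}

If the fibre contains a stratum, then of course $\mld_z(X,B)=0$.

Let us compare these statements with earlier work. Precise inversion of adjunction was proved using jet schemes by Ein, Musta{\c{t}}{\u{a}} and Yasuda \cite{EMY} for non-singular varieties, and by Ein and Musta{\c{t}}{\u{a}} \cite{EM} for local complete intersections. Nakamura and Shibata \cite{NS} showed that it fails in general. Gongyo, Nakamura and Shibata \cite{GNS} deduced it for dlt pairs from the lower semicontinuity of minimal log discrepancies, which is the main theorem of recent preprints by Landi \cite{Landi} and Liu \cite{Liu}. We use this local result, quoted as Theorem~\ref{thm-pia}, so our theorem depends on these preprints.

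The connectedness theorem of Koll\'ar and Shokurov \cite[Theorem~5.48]{KM} has the same hypothesis that $-(K_X+B)$ is nef and big, but it concerns only log discrepancies $\leq0$. Its exceptions in the nef case were described by Hacon and Han \cite{HH}, Birkar \cite{Birkar}, and Filipazzi and Svaldi \cite{FS}. Our dichotomy, and the derivation of (b), are modelled on theirs.

A divisor with log discrepancy at most $1$ can be extracted and made part of the boundary, as in \cite[\S1.4]{BCHM}. This is impossible for larger log discrepancies. We pass instead to a $\PP^1$-bundle over $X$, on which a crepant minimal model program moves the centre of the valuation into the non-klt locus. The cost is an arbitrarily small increase in the log discrepancy.

The method needs a log canonical centre to be present. It does not settle the main open problem on minimal log discrepancies, the ascending chain condition for klt singularities.

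\section{Log discrepancies}

We work over an algebraically closed field of characteristic zero and follow the terminology of \cite{KM}. Boundaries are effective $\QQ$-divisors. Nefness, bigness and pseudo-effectivity are understood over $Z$. A valuation is {\em over $z$} if its centre on $Z$ is $z$.

\subsection{Computing on a resolution}

Let $Y\to X$ be a log resolution of a log canonical pair, and write the pullback of $K_X+B$ as
\[ K_Y+\sum_i(1-a_i)E_i,\qquad a_i\geq0,\]
where $\sum E_i$ has simple normal crossings. Since $(Y,\sum E_i)$ is log canonical,
\begin{equation}\label{eq-snc} A(v)\geq\sum_i a_i\,v(E_i)\end{equation}
for every $v$, with equality when $v$ is monomial in the $E_i$. If the fibre of $Y$ over $z$ is a union of some of the $E_i$, then $\mld_z(X,B)$ is the least $a_i$ among them.

Every valuation with $A(v)=0$ has its centre in $D_Y$. Hence, if $Y'$ dominates $Y$, then $D_{Y'}$ maps into $D_Y$. It follows that statement (a) need only be checked on sufficiently high resolutions.

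Every log canonical pair has a $\QQ$-factorial dlt modification \cite[Theorem~3.1]{KK}. This is a crepant projective birational morphism from a $\QQ$-factorial dlt pair, all of whose exceptional divisors have coefficient $1$. In proving (a) we may replace $(X,B)$ by such a modification.

\subsection{Inversion of adjunction}

The following is \cite[Theorem~1.2]{GNS}, combined with \cite[Theorem~1.1]{Landi} or \cite[Theorem~1.1]{Liu}.

\begin{theorem}\label{thm-pia}
Let $(V,\Gamma)$ be a dlt pair of dimension at least $2$, and $T$ a component of $\lfloor\Gamma\rfloor$. Then $(V,\Gamma)$ and $(T,\Gamma_T)$ have the same minimal log discrepancy at every closed point of $T$.
\end{theorem}

The same is then true at the generic point of any irreducible closed subset $C\subsetneq T$. Indeed, passing to a general closed point of $C$ adds $\dim C$ to both sides \cite[Proposition~2.1]{Ambro}.

\begin{lemma}\label{lem-local}
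In the situation of Theorem~\ref{thm-pia}, let $V$ be projective over $Z$. Let $w$ be a divisorial valuation over $z$ with centre in $T$, and let $V'$ be any birational model of $V$ that is projective over $Z$. Then there is a divisorial valuation $u$ over $z$ with $A(u)\leq A(w)$, whose centre on $V'$ lies in the centre of $\ord_T$.
\end{lemma}

\begin{proof}
If $T$ maps to $z$, take $u=\ord_T$. Otherwise the centre $C$ of $w$ is a proper subset of $T$. By Theorem~\ref{thm-pia} there is a divisor $F$ over $T$ with centre $C$ whose log discrepancy for $(T,\Gamma_T)$ is at most $A(w)$.

Take a log resolution of $(V,\Gamma)$ and of the fibre over $z$, and let $\tilde T$ be the strict transform of $T$. The centre of $F$ on $\tilde T$ lies in some component $E$ of the fibre. Inequality (\ref{eq-snc}) on $\tilde T$ gives $A(\ord_E)\leq A(w)$.

Fix a component $G$ of $E\cap\tilde T$. Let $u_k$ be the monomial valuation along $G$ with $u_k(E)=1$ and $u_k(\tilde T)=k$. It lies over $z$, and $A(u_k)=A(\ord_E)$.

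Choose an affine open subset of $V'$ containing the centre of the rank two valuation defined by the flag $\tilde T\supset G$. For $k$ large, $u_k$ is non-negative on a finite set of generators of its coordinate ring. It is also positive on generators of the ideal of the centre of $\ord_T$. So we may take $u=u_k$.
\end{proof}

\subsection{Minimal model programs with a nef divisor}

We recall a standard consequence of the bound on lengths of extremal rays (cf.~\cite[Lemma~4.4]{BZ}).

\begin{lemma}\label{lem-mmp}
Let $(V,\Delta)$ be a $\QQ$-factorial klt pair, projective over $Z$. Let $N$ be a nef Cartier divisor, $H$ an ample $\QQ$-divisor and $\lambda\geq2\dim V$ an integer. There is a minimal model program $V\dashrightarrow V^+$ over $Z$ for
\[ K_V+\Delta+H+\lambda N\]
that ends with a good minimal model or a Mori fibre space. The divisor $N$ is trivial on every ray contracted, including the ray of the Mori fibre space.
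\end{lemma}

\begin{proof}
Since $H+\lambda N$ is ample, a terminating program exists by \cite{BCHM}. Choose $H$ in its $\QQ$-linear equivalence class so that $(V,\Delta+H)$ is klt.

The first ray is $(K_V+\Delta+H)$-negative. By \cite{Kawamata} it contains a curve $C$ with $-(K_V+\Delta+H)\cdot C\leq2\dim V$. Since $N\cdot C$ is a non-negative integer, this forces $N\cdot C=0$. By the cone theorem, $N$ descends to a nef Cartier divisor on the next model. The transform of $(V,\Delta+H)$ is again klt, so the argument repeats.
\end{proof}

\section{A lemma about effective divisors}

The next lemma is where connectedness of the fibres is used. Its proof is the intersection argument familiar from Zariski's lemma and from Izumi's inequality (cf.~\cite{BFJ}).

\begin{lemma}\label{lem-izumi}
Let $P$ be a $\QQ$-factorial variety of dimension $n\geq2$, projective over $Z$, and let $\Phi\subsetneq P$ be a connected closed subset of a fibre. Let $G_0$ be an effective $\QQ$-divisor meeting $\Phi$, let $N$ be a $\QQ$-divisor numerically trivial on $\Phi$, and let $H$ be any $\QQ$-divisor. Let $w$ be a divisorial valuation with centre in $\Phi$.

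Then for all sufficiently small rational $\epsilon>0$, every $\QQ$-divisor $G\geq G_0$ with $G\equiv N+\epsilon H$ satisfies $w(G)>0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\epsilon_k\to0$ and divisors $G_k\geq G_0$ with $G_k\equiv N+\epsilon_kH$ and $w(G_k)=0$.

Choose a projective resolution $q:Q\to P$ such that $q^{-1}(\Phi)$ is a divisor $\bigcup F_i$, one of whose components defines $w$. This divisor is connected and projective. Fix an ample divisor $L$ on $Q$, and put $\gamma_i=F_i\cdot L^{n-2}$. For a prime divisor $F\neq F_i$ we have $F\cdot\gamma_i\geq0$, with strict inequality if $F$ meets $F_i$. Also
\[ q^*G_k\cdot\gamma_i=\epsilon_k\,q^*H\cdot\gamma_i\longrightarrow0.\]

Assume that the coefficient $c_k$ of $F_i$ in $q^*G_k$ tends to zero. Then $(q^*G_k-c_kF_i)\cdot\gamma_i$ tends to zero, and it is a sum of non-negative terms. So the coefficient of every prime divisor meeting $F_i$ tends to zero as well.

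Start from the component defining $w$ and use connectedness. We find that the coefficient in $q^*G_k$ of every prime divisor meeting $q^{-1}(\Phi)$ tends to zero. But $q^*G_k\geq q^*G_0$, and some component of $q^*G_0$ meets $q^{-1}(\Phi)$. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}

Keep the hypotheses of Theorem~\ref{thm-main}, and put $M=-(K_X+B)$. We will prove (a) under the following assumption.

\begin{assumption}\label{ass}
There is an effective $\QQ$-Cartier divisor $D$ whose support contains $\Nklt(X,B)$, such that $tM-D$ is pseudo-effective for some $t>0$.
\end{assumption}

This holds whenever $M$ is big. In general, replace $(X,B)$ by a $\QQ$-factorial dlt modification and apply the next lemma.

\begin{lemma}
Let $(X,B)$ be $\QQ$-factorial and dlt. If Assumption~\ref{ass} fails, then {\rm (b)} holds.
\end{lemma}

\begin{proof}
Put $D=\lfloor B\rfloor$, so that $(X,B-D)$ is klt. Choose $r\geq1$ with $rM$ Cartier, and let $\lambda=2\dim X$. For a sufficiently small ample $\QQ$-divisor $H$, the divisor
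\[ K_X+(B-D)+H+\lambda rM=(\lambda r-1)M-D+H\]
is not pseudo-effective. Lemma~\ref{lem-mmp} gives a birational map $X\dashrightarrow X'$ and a Mori fibre space $X'\to V$. All rays contracted are $M$-trivial. So the map is crepant for $(X,B)$, and $K_{X'}+B'$ is numerically trivial over $V$.

The transform of $H$ is big, hence positive on the last ray. Therefore the transform of $D$ is positive on that ray, and it dominates $V$.
\end{proof}

From now on we make Assumption~\ref{ass}. We fix $z\in f(\Nklt(X,B))$ and shrink $Z$ to an affine neighbourhood of $z$.

\subsection{The case of a fibre}

\begin{proposition}\label{prop-fibre}
For every log resolution $Y$, the number $\alpha=\mld_z(X,B)$ is computed by a valuation with centre in $D_Y$.
\end{proposition}

\begin{proof}
We may assume that $(X,B)$ is $\QQ$-factorial and dlt. Indeed, on a dlt modification the support of the pullback of $D$ contains $\lfloor B\rfloor$. So Assumption~\ref{ass} still holds there, and we can take $D=\lfloor B\rfloor$. We may also assume that the fibre of $Y$ over $z$ is a union of some of the $E_i$.

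Choose $r\geq2$ such that $L=rM$ is Cartier and no $a_i$ lies in the interval $(\alpha,\alpha+1/r]$. It suffices to find a component $E_i$ of the fibre that meets $D_Y$ and satisfies
\begin{equation}\label{eq-goal} a_i\leq\alpha+\frac1r.\end{equation}
For then $a_i=\alpha$. If $E_i\subset D_Y$, we take $\ord_{E_i}$. Otherwise we blow up the intersection of $E_i$ with a component of $D_Y$.

\smallskip
{\em Step 1: a $\PP^1$-bundle.}
Let $p:P=\PP(\cO_X\oplus\cO_X(L))\to X$. It has disjoint sections $X_0$ and $X_\infty$ with
\[ X_\infty\sim X_0+p^*L,\qquad K_P+X_0+X_\infty\sim p^*K_X.\]
The variety $P$ is $\QQ$-factorial. The Cartier divisor $X_\infty$ is nef, because its restriction to itself is $L$. Put
\[ \Gamma=p^*B+\Big(1-\frac1r\Big)X_0,\qquad D_P=p^*D.\]
The pair $(P,\Gamma)$ is log canonical, the pair $(P,\Gamma-D_P)$ is klt, and
\begin{equation}\label{eq-K} K_P+\Gamma\sim_\QQ-\frac1r(p^*L+X_0)-X_\infty\sim_\QQ-\Big(1+\frac1r\Big)X_\infty.\end{equation}

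Let $p_Y:P_Y=P\times_XY\to Y$, and let $Y_0$ be the section over $X_0$. Then $P_Y$ is a log resolution of $(P,\Gamma)$, and the crepant pullback of $\Gamma$ is
\[ \sum_i(1-a_i)\,p_Y^{-1}(E_i)+\Big(1-\frac1r\Big)Y_0.\]
Its part with coefficient $1$ is $p_Y^{-1}(D_Y)$.

Let $E\subset Y$ be a component of the fibre with log discrepancy $\alpha$. Let $w$ be the valuation obtained by blowing up $p_Y^{-1}(E)\cap Y_0$. Its log discrepancy for $(P,\Gamma)$ is $\alpha+1/r$. Its centre on $P$ lies in
\[ \Phi=X_0\cap p^{-1}(f^{-1}(z)).\]
The set $\Phi$ is connected, meets $D_P$, and is disjoint from $X_\infty$.

\smallskip
{\em Step 2: a crepant minimal model program.}
Choose an integer $\lambda\geq2\dim P$ so large that $\mu L-D$ is pseudo-effective, where $\mu=\lambda-1-1/r$. Then
\[ \mu X_\infty-D_P\sim_\QQ\mu X_0+p^*(\mu L-D)\]
is pseudo-effective. Let $H$ be ample on $P$. Choose $\epsilon>0$ as in Lemma~\ref{lem-izumi}, applied to $\Phi$, $w$, $G_0=D_P$ and $N=\mu X_\infty$. By (\ref{eq-K}), the big divisor
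\[ R=\mu X_\infty-D_P+\epsilon H\]
is $\QQ$-linearly equivalent to $K_P+(\Gamma-D_P)+\epsilon H+\lambda X_\infty$.

Lemma~\ref{lem-mmp} gives a good minimal model $P\dashrightarrow P^+$ for $R$. We mark strict transforms on $P^+$ with a plus sign. Every step is $X_\infty$-trivial, so by (\ref{eq-K}) the map is crepant for $(P,\Gamma)$. In particular, $(P^+,\Gamma^+)$ is log canonical.

\smallskip
{\em Step 3: the centre of $w$ on $P^+$ lies in $D_P^+$.}
Let $q_1:Q\to P$ and $q_2:Q\to P^+$ be a common resolution. Then
\[ q_1^*R=q_2^*R^++F,\qquad F\geq0.\]
Since $R^+$ is semiample and $Z$ is affine, there is an effective divisor $G^+\sim_\QQ R^+$ with $w(G^+)=0$. The effective divisor $q_2^*G^++F$ is $\QQ$-linearly equivalent to $q_1^*R$. It is therefore equal to $q_1^*G$ for an effective divisor $G\sim_\QQ R$.

Now $G+D_P\sim_\QQ\mu X_\infty+\epsilon H$. By the choice of $\epsilon$,
\[ w(F)+w(D_P)=w(G+D_P)>0.\]
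On the other hand, $q_1^*X_\infty=q_2^*X_\infty^+$, and so
\[ F=(q_2^*D_P^+-q_1^*D_P)+\epsilon\,(q_1^*H-q_2^*H^+).\]
The last term is $\leq0$ by the negativity lemma. Hence
\[ w(D_P^+)\geq w(F)+w(D_P)>0.\]

\smallskip
{\em Step 4: returning to $Y$.}
Let $(V,\Gamma_V)$ be a $\QQ$-factorial dlt modification of $(P^+,\Gamma^+)$. The pullback of $D_P^+$ is supported in $\lfloor\Gamma_V\rfloor$. So the centre of $w$ on $V$ lies in a component $T$ of $\lfloor\Gamma_V\rfloor$. The valuation $\ord_T$ has log discrepancy zero for $(P,\Gamma)$, and therefore its centre on $P_Y$ lies in $p_Y^{-1}(D_Y)$.

Apply Lemma~\ref{lem-local} with $V'=P_Y$. We obtain a valuation $u$ over $z$ with log discrepancy at most $\alpha+1/r$, whose centre on $P_Y$ lies in $p_Y^{-1}(D_Y)$. This centre also lies in $p_Y^{-1}(E_i)$ for some component $E_i$ of the fibre over $z$. Thus $E_i$ meets $D_Y$, and inequality (\ref{eq-snc}) on $P_Y$ gives (\ref{eq-goal}).
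\end{proof}

\subsection{The case of an arbitrary contact condition}

We turn a contact condition into a fibre by a base change. The idea of forcing a high order of contact by an auxiliary equation appears in \cite{GNS}.

Choosing generators of the ideals $\fa_j$, we can write $\cC$ as finitely many inequalities $v(g_l)\geq m_l$ with $0\neq g_l\in\fm_z$. Let
\[ Z'=\{g_l=y_{l,1}\cdots y_{l,m_l}\text{ for all } l\}\subset Z\times\bfA^{\sum m_l},\qquad z'=(z,0).\]
Let $X'$ and $Y'$ be the base changes of $X$ and $Y$ to $Z'$, and let $B'$ be the pullback of $B$. We take $Y$ so high that each $g_l$ is locally a unit times a monomial $\prod_i x_i^{n_{li}}$, where $x_i$ is an equation of $E_i$.

The morphism $Z'\to Z$ is flat, and its fibres are reduced complete intersections. Its generic fibre is a torus, and its relative dualizing sheaf is trivial. It follows from Serre's criterion that $Z'$, $X'$ and $Y'$ are normal varieties. Moreover, $X'\to Z'$ is a contraction and $K_{X'}+B'$ is the pullback of $K_X+B$.

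After absorbing the units into the variables $y_{l,1}$, the local equations of $Y'$ become
\[ \prod_ix_i^{n_{li}}=y_{l,1}\cdots y_{l,m_l}.\]
So $Y'$ is toroidal, and its reduced boundary is the pullback of $\sum E_i$. Write $A'$ for the log discrepancy function of $(X',B')$. Then
\begin{equation}\label{eq-tor} A'(v')\geq\sum_ia_i\,v'(x_i)\end{equation}
for every $v'$, with equality for toroidal valuations. In particular, $(X',B')$ is log canonical.

A valuation with $A'(v')=0$ is toroidal. It has $v'(x_i)>0$ for some $i$, and then $a_i=0$. So its centre on $Y$ lies in $D_Y$. Conversely, $X'\to X$ is smooth on a dense open subset of each fibre. Together these facts show that $\Nklt(X',B')$ is the inverse image of $\Nklt(X,B)$. Hence $X'\to Z'$ satisfies Assumption~\ref{ass}, and its non-klt locus meets the fibre over $z'$.

\begin{lemma}
We have $\mld_{z'}(X',B')\leq\mld_\cC(X,B)$.
\end{lemma}

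\begin{proof}
Let $v$ satisfy $\cC$, and put $\nu_i=v(E_i)$. Since $\sum_in_{li}\nu_i\geq m_l$, we can write
\[ \sum_in_{li}\nu_i=b_{l,1}+\cdots+b_{l,m_l}\]
with positive integers $b_{l,j}$. The toroidal valuation with $v'(x_i)=\nu_i$ and $v'(y_{l,j})=b_{l,j}$ lies over $z'$. It has $A'(v')=\sum a_i\nu_i\leq A(v)$.
\end{proof}

Now apply Proposition~\ref{prop-fibre} to a log resolution of $(X',B')$ dominating $Y'$. We obtain a valuation $v'$ computing $\mld_{z'}(X',B')$, whose centre on $Y$ lies in $D_Y$.

Let $v$ be the monomial valuation on $Y$ with $v(E_i)=v'(x_i)$, along the stratum containing that centre. The centre of $v$ lies in $D_Y$. The valuation $v$ satisfies $\cC$, because
\[ v(g_l)=\sum_jv'(y_{l,j})\geq m_l.\]
By (\ref{eq-tor}) and the lemma, $A(v)\leq A'(v')\leq\mld_\cC(X,B)$. So $v$ computes $\mld_\cC(X,B)$. This finishes the proof of Theorem~\ref{thm-main}. \qed

\section{Applications}

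\subsection{Strata of dlt pairs}

\begin{proof}[Proof of Corollary~\ref{cor-dlt}]
By Theorem~\ref{thm-pia} and the remark after it, $\mld_z(S,B_S)$ is the least value of $A(v)$ over the valuations with centre in $S\cap f^{-1}(z)$. In particular, it is at least $\mld_z(X,B)$. By Theorem~\ref{thm-main}, some valuation computing $\mld_z(X,B)$ has its centre in $\lfloor B\rfloor$. This proves the first statement.

Suppose that $-(K_X+B)$ is ample over $Z$. Then $R^1f_*I_W=0$ for every union $W$ of strata \cite[Theorem~11.1]{Fujino}, so $W\cap f^{-1}(z)$ is connected. An intersection of strata is a union of strata. It follows that among the strata meeting $f^{-1}(z)$ there is a unique minimal one $W_0$, and it is contained in all the others.

For each such stratum $W$, the Stein factorization of $W\to Z$ has a single point over $z$. Thus we can apply the first statement repeatedly, and we obtain $\mld_z(X,B)=\mld_z(W_0,B_{W_0})$. For any other $W$, the number $\mld_z(W,B_W)$ lies between these two.
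\end{proof}

\begin{example}\label{ex-cy}
Let $N\geq2$, and let $X$ be the quotient of $\PP^1\times\bfA^N$ by the involution $(u,x)\mapsto(1/u,-x)$. Let $Z=\bfA^N/\pm1$, with vertex $z$. The image $S$ of $\{0,\infty\}\times\bfA^N$ is isomorphic to $\bfA^N$. The pair $(X,S)$ is plt, and $K_X+S\sim_\QQ0$.

Every valuation with centre in $S\cap f^{-1}(z)$ has log discrepancy at least $N$. However, the two singular points $(\pm1,0)$ have minimal log discrepancy $(N+1)/2<N$. So (a) fails, although the non-klt locus is connected and meets the fibre. As in the counterexamples of \cite{NS}, the group acts freely on the boundary but not on the ambient variety.
\end{example}

\subsection{Log jets}

Let $X$ be non-singular of dimension $n$, let $D\subset X$ be a non-singular prime divisor, and let $\bX$ be the associated log variety. By \cite[\S3.3]{KS}, the part of the log jet scheme $J_m(\bX)$ over $X\setmin D$ is $J_m(X\setmin D)$. The part over $D$ is an $\bfA^m$-bundle over $J_m(D)$, and so it has codimension one. The next corollary says that contact conditions from the base do not increase this codimension.

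\begin{corollary}
Let $f:X\to Z$ be a contraction with $-(K_X+D)$ nef and big over $Z$, and let $\cC$ be a contact condition at a point of $f(D)$. For $m\geq\max_jm_j$, let $J\subset J_m(\bX)$ be the set of log jets whose image in $Z$ satisfies $\cC$. Then the part of $J$ over $D$ has dimension at least $\dim J-1$.
\end{corollary}

\begin{proof}
Let $c_0$ and $c_1$ be the codimensions of the loci defined by $\cC$ in $J_m(X\setmin D)$ and in $J_m(D)$. The two parts of $J$ have dimensions $(m+1)n-c_0$ and $(m+1)n-1-c_1$. We must show that $c_1\leq c_0$. If $f(D)$ is a point, then $c_1=0$, so assume otherwise.

By \cite{ELM}, we have $c_0\geq\mld_\cC(X,D)$. Let $Y$ be a log resolution of $(X,D)$ and of the ideals $\fa_j$. Then $D_Y$ is the strict transform of $D$. Let $v$ compute $\mld_\cC(X,D)$ and have centre in $D_Y$.

The weights $v(E_i)$, for $E_i\neq D_Y$, define a monomial valuation on $D_Y$. It satisfies $\cC$, and its log discrepancy over $D$ is $\sum a_iv(E_i)\leq A(v)$. By \cite{ELM} again, $c_1\leq\mld_\cC(X,D)$.
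\end{proof}

\subsection{Ages of automorphisms}

Let $X$ be a non-singular complex projective variety of dimension $n$, and let $D\neq0$ be a reduced divisor with simple normal crossings. Let $g$ be an automorphism of finite order $r\geq2$ that preserves each component of $D$.

At a fixed point $p$, write the eigenvalues of $g$ on the fibre of $T_X(-\log D)$ as $e^{2\pi i\theta_j}$ with $0\leq\theta_j<1$. Put $\age(p)=\sum_j\theta_j$. For $p\notin D$ this is the usual age of Reid and Tai.

\begin{corollary}
Assume that $-(K_X+D)$ is nef and big and that $g$ has a fixed point. Then the least age of a fixed point is attained on $D$.
\end{corollary}

\begin{proof}
Choose $N>rn$, and let $g$ act on $\bfA^N$ by the scalar $e^{2\pi i/r}$. Consider
\[ \bar X=(X\times\bfA^N)/\langle g\rangle\longrightarrow Z=\bfA^N/\langle g\rangle.\]
Let $\bar D$ be the image of $D\times\bfA^N$, and let $z$ be the vertex of $Z$. The action is free in codimension one. So $(\bar X,\bar D)$ is log canonical with non-klt locus $\bar D$, and $-(K_{\bar X}+\bar D)$ is nef and big over $Z$.

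Let $v$ be a valuation over $z$ whose centre contains the image of $(p,0)$. \'Etale locally near this point the pair is toric, and $A(v)$ is at least the log discrepancy of a toric valuation over $z$. That valuation corresponds to an element $g^j$ of the stabilizer of $p$, with $1\leq j\leq r$. Its weights on $\bfA^N$ are at least $j/r$.

If $j\geq2$, then $A(v)\geq2N/r>N/r+n$. If $j=1$, then $p$ is fixed by $g$ and $A(v)\geq N/r+\age(p)$. Conversely, for each fixed point $p$ the value $N/r+\age(p)$ is attained by a toric valuation over $z$. Hence
\[ \mld_z(\bar X,\bar D)=\frac Nr+\min_p\age(p).\]
By Theorem~\ref{thm-main}, this number is computed by a valuation with centre in $\bar D$. Any point of that centre gives a fixed point $p\in D$ of least age.
\end{proof}

\end{document}
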